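# A short proof of the direct and inverse theorems for polynomial approximation on the cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge and Xu characterized best polynomial approximation on the conic surface by a modulus of smoothness with angular step $h/\sqrt t$. We derive their theorem from the classical theories of the interval and the sphere, using one explicit polynomial partition of unity and Markov's inequality. No result about cones is assumed. Their modulus as printed omits the usual Ditzian–Totik endpoint terms, and we show that these must be restored. The proof extends the equivalence with the $K$-functional to every order and determines exactly when the inverse theorem holds.

## 1. The theorem

Fix $d\ge2$, $\gamma\ge0$, $1\le p\le\infty$ and $r\in\mathbb N$. All constants depend only on these parameters. Let
$$\mathbb V_0^{d+1}=\{(t\xi,t):0\le t\le1,\ \xi\in\mathbb S^{d-1}\},\qquad w(t)=t^{d-2}(1-t)^\gamma,\qquad \varphi(t)=\sqrt{t(1-t)}.$$

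Write $f(t,\xi)$ for the value of $f$ at $(t\xi,t)$. We regard $f(t)=f(t,\cdot)$ as an element of $X=L^p(\mathbb S^{d-1})$, with normalized measure and norm $|\cdot|_X$. Put
$$\|f\|_I=\Big(\int_I|f(t)|_X^p\,w(t)\,dt\Big)^{1/p},\qquad \|f\|=\|f\|_{[0,1]}.$$
Up to a constant, $\|f\|$ is the $L^p$ norm on $\mathbb V_0^{d+1}$ with weight $t^{-1}(1-t)^\gamma$. For $p=\infty$ we use continuous functions and unweighted suprema. Let $E_n(f)$ be the distance from $f$ to the polynomials in $(x,t)$ of degree at most $n$.

Let $T_{ij,\theta}$ be rotation by $\theta$ in the $(\xi_i,\xi_j)$-plane, $D_{ij}$ its generator, and $\Delta^r_{ij,\theta}=(I-T_{ij,\theta})^r$. The central difference $\Delta^r_{\theta\varphi}$ and the derivative $\partial_t$ act on $t$ with $\xi$ fixed. For $h>0$ put
$$a=12r^2h^2,\qquad J=J(h)=[a,1-a].$$
The modulus and the $K$-functional of [GX] are
$$\omega(f,h)=\sup_{0<\theta\le h}\max_{i<j}\big\|\Delta^r_{ij,\theta/\sqrt t}f\big\|+\sup_{0<\theta\le h}\big\|\Delta^r_{\theta\varphi}f\big\|_J,$$
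$$K(f,h)=\inf_{g\in C^r(\mathbb V_0^{d+1})}\big\{\|f-g\|+h^r[g]\big\},\qquad [g]=\|\varphi^r\partial_t^rg\|+\max_{i<j}\|t^{-r/2}D_{ij}^rg\|.$$

### Previous results

Xu [X1] characterized $E_n(f)$ by a modulus defined through Fourier multipliers. The main theorem of Ge and Xu [GX, Theorem 3.3] states the direct estimate $E_n(f)\le C\omega(f,1/n)$ for all $r$. For $r=1,2$ it also states the matching inverse estimate and the equivalence $\omega\asymp K$. The inverse estimate for $r>2$ is left open in [GX, Remark 3.1].

Their argument is the only one I know. It uses localized kernels built from the addition formula on the cone, a long double-integral estimate, and induction on $r$ through Marchaud's inequality. It also uses the conic Bernstein inequalities of [X2], which rest on estimates for derivatives of those kernels.

### A necessary correction

For $t\in J$ and $\theta\le h$ we have
$$\tfrac12r\theta\varphi(t)\le\tfrac12\min(t,1-t).\tag{1}$$
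So the radial differences never sample $f$ on $[0,a/2)$. Take $h=1/n$ and $f=(b-t)_+$ with $b=\frac12\min(a,1)$. Then $\omega(f,1/n)=0$ but $E_n(f)>0$. The direct estimate as printed is therefore false.

The cause is that [GX] quotes [DT, Theorem 6.1.1] for the main part of the Ditzian–Totik modulus, whereas that theorem concerns the complete modulus. We restore the endpoint terms in their standard form (compare [K, §3]).

For a function $g$ of $t$, let $e(g,I)=\inf_{\deg q<r}\|g-q\|_I$. For $f$ on the cone, let $e(f,I)$ be the $X$-norm of $\xi\mapsto e(f(\cdot,\xi),I)$. With $I_0=[0,2a]\cap[0,1]$ and $I_1=[1-2a,1]\cap[0,1]$, set
$$\Omega(f,h)=\omega(f,h)+e(f,I_0)+e(f,I_1).$$

**Theorem.** Let $\|f\|<\infty$, with $f$ continuous if $p=\infty$.

**(i)** For every $r$ and every $n\ge\max(1,r-1)$,
$$E_n(f)\le C\,\Omega(f,1/n).$$

**(ii)** Suppose that
$$r\le2,\qquad\text{or}\qquad r>2\ \text{ and }\ p<\frac{2(d-1)}{r-2}.\tag{2}$$
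Then for every $n\ge1$,
$$\Omega(f,1/n)\le Cn^{-r}\sum_{k=0}^n(k+1)^{r-1}E_k(f).$$
If (2) fails, this estimate fails for some $f$, even with $\omega$ in place of $\Omega$.

**(iii)** For every $r$ and every $h>0$,
$$c\,\Omega(f,h)\le K(f,h)\le C\,\Omega(f,h).$$

Since $\omega\le\Omega$, the inverse estimate of [GX] and its inequality $\omega\le CK$ follow exactly as printed. The $K$-functional is unchanged, so (iii) shows that any modulus equivalent to it is equivalent to $\Omega$. In this sense the correction is forced. The condition $n\ge r-1$ is also necessary, because $\Omega(t^{r-1},h)=0$.

### What is new

The proof is new, as are (ii) and (iii) for $r>2$. The range (2) appears in [GX] only as the range in which $[g]$ is finite for all smooth $g$.

We approximate $f$ first along each ray, and then on the sphere at height $t$ by spherical polynomials of degree $m\approx n\sqrt t$. A spherical polynomial of degree $m$ becomes a polynomial on the cone when multiplied by $t^m$. So we glue the pieces with a partition of unity whose $m$-th member is divisible by $t^m$. This one construction gives (i) and (iii) for all $r$ and $p$.

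Gluing with localized polynomials is a familiar method [T, DP]. The scale $t\approx(m/n)^2$ is that of Lorentz's incomplete polynomials [L]. The binomial tail in Section 3 is the amplification device of complexity theory (see [S, MR]).

## 2. Classical input

### The sphere

For $v\in X$ let $\sigma(v,s)=\max_{i<j}\sup_{0<\theta\le s}|\Delta^r_{ij,\theta}v|_X$. We use the following facts from [DX, Lemmas 2.6 and 3.1, Theorem 3.4].

**(S1)** We have $\sigma(v,\lambda s)\le(1+\lambda)^r\sigma(v,s)$, $\ \sigma(v,s)\le2^r|v|_X$, and $|\Delta^r_{ij,s}v|_X\le Cs^r|D^r_{ij}v|_X$.

**(S2)** For $p<\infty$,
$$\sigma(v,s)^p\le C\sum_{i<j}\int_0^1|\Delta^r_{ij,\lambda s}v|_X^p\,d\lambda.$$
By periodicity, (S1) and (S2) hold for all $s>0$.

**(S3)** For $m=1,2,4,\dots$ there are linear operators $V_m$ from $X$ to the spherical polynomials of degree at most $m$, with $V_1v$ the mean of $v$, such that
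$$|v-V_mv|_X+m^{-r}|D_{ij}^rV_mv|_X\le C\sigma(v,1/m).$$
For $m\ge2$ these are the de la Vallée Poussin means. The first term is bounded by Jackson's inequality, and the second then by Stechkin's inequality [DX, Lemma 2.6(iii)].

The trigonometric Bernstein inequality, applied on circles, also gives:

**(S4)** $|D^r_{ij}Y|_X\le k^r|Y|_X$ for spherical polynomials $Y$ of degree at most $k$.

### The interval

Let $0<\theta\le h\le2/r$ and put
$$w_\theta(t)=\big(t-\tfrac12r\theta\varphi(t)\big)^{d-2}\big(1-t-\tfrac12r\theta\varphi(t)\big)^\gamma$$
on the set where both brackets are positive. For a function $g$ of $t$, let $\delta(\theta)$ be the $L^p(w_\theta)$ norm of $\Delta^r_{\theta\varphi}g$ on that set. Let $\delta^*=(h^{-1}\int_0^h\delta(\theta)^p\,d\theta)^{1/p}$, a supremum if $p=\infty$. The first two facts below are from [KLS, Theorem 1.5 and Remark 2.5].

**(I1)** We have $\delta(\theta)\le C\|g\|$ and $\delta(\theta)\le C\theta^r\|\varphi^rg^{(r)}\|$. The first bound is local: if $t$ is restricted to an interval, the norm of $g$ may be restricted to the interval spanned by the sampled points.

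**(I2)** There is $n_0$ such that, if $n\ge n_0$ and $n\asymp1/h$, some polynomial $q$ of degree $<n$ satisfies
$$\|g-q\|+h^r\|\varphi^rq^{(r)}\|\le C\delta^*.$$

**(I3)** $\|\varphi^rq^{(r)}\|\le Cn^r\|q\|$ if $\deg q\le n$ [DT, §8.4].

**(I4)** The de la Vallée Poussin means $L_n$ for the weight $w$ are linear, satisfy $\|L_ng\|\le C\|g\|$ and $\deg L_ng<2n$, and reproduce polynomials of degree at most $n$ [PX].

From now on, $N$ is the largest power of $2$ not exceeding $\max\{1,1/(3rh)\}$. Thus
$$1/N\le6rh,\qquad\text{and}\qquad 3rN\le1/h\ \text{ if }N\ge2.\tag{3}$$
The first lemma only integrates the classical facts over the other variable.

**Lemma 1.**

(a) $\Omega(f,h)\le CK(f,h)$.

(b) There is $Q(t)=\sum_{l<rN}t^lc_l$, with $c_l\in X$, such that $\|f-Q\|+h^r\|\varphi^r\partial_t^rQ\|\le C\Omega(f,h)$.

*Proof.* By (1), $w_\theta\asymp w$ on $J$.

(a) Since $\Omega$ is subadditive, it suffices to show $\Omega(g,h)\le C\|g\|$ and, for $g\in C^r$, $\Omega(g,h)\le Ch^r[g]$. For the two terms of $\omega$, integrate (S1) over $t$ and (I1) over $\xi$. Clearly $e(g,I)\le\|g\|$.

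For the remaining bound, work on one ray. Let $T$ be the Taylor polynomial of $g$ of degree $<r$ at $b=\min(2a,\frac12)$. For $t\le b$ we have $|g(t)-T(t)|\le\int_t^bs^{r-1}|g^{(r)}(s)|\,ds$. The inequalities of Minkowski and Hölder give
$$\|g-T\|_{[0,b]}\le C\int_0^bs^{r-1+(d-1)/p}|g^{(r)}(s)|\,ds\le Cb^{r/2}\|\varphi^rg^{(r)}\|\le Ch^r\|\varphi^rg^{(r)}\|.$$
The endpoint $1$ is treated in the same way. If $b=\frac12$, the same $T$ serves on both halves of $[0,1]$. Now take the norm in $\xi$.

(b) If $h>2/r$, then $N=1$ and $I_0=[0,1]$. Applying a fixed bounded projection $\pi$ onto the polynomials of degree $<r$ along each ray gives $Q$.

Let $h\le2/r$, so that $N\asymp1/h$, and let $g=f(\cdot,\xi)$.

- If $N\ge2n_0$, take $q$ from (I2) with $n=N/2$, and put $L=L_n$. Then $Lq=q$.
- Otherwise $h\asymp1$. Take $q$ from (I2) with $n=n_0$, and put $L=\pi$. Then $\|q-Lq\|\le C\|\varphi^rq^{(r)}\|$ by finite dimensionality.

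In both cases $\|Lg-q\|\le C\delta^*$, and (I3) gives
$$\|g-Lg\|+h^r\|\varphi^r(Lg)^{(r)}\|\le C\delta^*.$$
For $t<a$ the difference $\Delta^r_{\theta\varphi}g(t)$ samples only $I_0$, and for $t>1-a$ only $I_1$. It annihilates polynomials of degree $<r$, so the local bound in (I1) gives
$$\delta(\theta)\le\|\Delta^r_{\theta\varphi}g\|_J+Ce(g,I_0)+Ce(g,I_1).$$
Put $Q(\cdot,\xi)=Lf(\cdot,\xi)$, take the norm in $\xi$, and use Fubini's theorem. ∎

## 3. A partition of unity

In this section and the next, $m$ runs through $1,2,4,\dots,N$, and
$$u_m=N\sqrt t/m.$$

**Lemma 2.** There are polynomials $b_m(t)$ of degree at most $2rN$ such that $\sum_mb_m=1$, $t^m$ divides $b_m$ for $m\ge2$, and for $0<t\le1$,
$$\sum_m|b_m|(1+u_m)^r\le C,\qquad\sum_{m\ge2}|b_m|(1+u_m^{-1})^r\le C.\tag{4}$$

*Proof.* Let $2\le m\le N$. Put $k=N/m$, write $t=\sin^2\alpha$, and define
$$q(t)=1-\Big(\frac{\sin k\alpha}{k\sin\alpha}\Big)^2.$$
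This is a polynomial in $t$ of degree $<k$. It satisfies $q(0)=0$, and on $[0,1]$ we have $0\le q\le1$ and $1-q\le u_m^{-2}$. Markov's inequality for $q-\frac12$ gives $|q'|\le k^2$, so $q\le u_m^2$.

With $M=rm$, put
$$\chi_m=\sum_{l=M}^{2M}\binom{2M}{l}q^l(1-q)^{2M-l}.$$
Then $\deg\chi_m\le2Mk=2rN$, and $t^m$ divides $\chi_m$. By the binomial theorem,
$$0\le\chi_m\le(4q)^M\le(2u_m)^{2M},\qquad0\le1-\chi_m\le\big(4(1-q)\big)^M\le(2/u_m)^{2M}.$$
Both $\chi_m$ and $1-\chi_m$ are at most $1$, and $2M\ge r+1$. Hence
$$\chi_m\le(2u_m)^{r+1},\qquad1-\chi_m\le(2/u_m)^{r+1}.\tag{5}$$

Set $\chi_1=1$, $\chi_{2N}=0$ and $b_m=\chi_m-\chi_{2m}$. The claims about the sum, the degree and divisibility are immediate.

The second bound in (5) holds for $\chi_1$. Both bounds hold for $\chi_{2N}$, because $u_{2N}=\sqrt t/2\le\frac12$. Therefore
$$|b_1|\le C\min(1,u_1^{-1})^{r+1},\qquad|b_m|\le C\min(u_m,u_m^{-1})^{r+1}\quad(m\ge2).$$
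In (4), the term with $m=1$ is thus bounded, and every other term is at most $C\min(u_m,u_m^{-1})$. Since $u_{2m}=u_m/2$, the sums are bounded by geometric series. ∎

## 4. Proof of (i) and (iii)

**Proposition 3.** For every $h>0$ there is a polynomial $P$ in $(x,t)$, of degree at most $\max(r-1,1/h)$, such that
$$\|f-P\|+h^r[P]\le C\,\Omega(f,h).$$

Taking $h=1/n$ gives (i). Taking $g=P$ in the definition of $K$, together with Lemma 1(a), gives (iii).

*Proof.* With $Q$ from Lemma 1(b), define
$$\boxed{\,P(t)=\sum_m b_m(t)\,V_mQ(t).\,}$$

*Degree.* The term with $m=1$ depends on $t$ alone. For $m\ge2$, the $m$-th term is a combination of monomials $t^l\xi^\nu$ with $|\nu|\le m\le l<3rN$, and $t^l\xi^\nu=t^{l-|\nu|}x^\nu$. So $P$ is a polynomial in $(x,t)$ of degree $<3rN$. By (3), this is at most $1/h$ if $N\ge2$. If $N=1$, then $P=V_1Q$ is a polynomial in $t$ of degree $<r$, and $[P]=0$.

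*Error.* Put $\mu(t)=\sigma\big(Q(t),1/(N\sqrt t)\big)$. By (S1) and (3),
$$\mu(t)\le2^r|f(t)-Q(t)|_X+C\sigma\big(f(t),h/\sqrt t\big).$$
The last term has norm at most $C\omega(f,h)$. For $p<\infty$ this follows from (S2) and Fubini's theorem, and for $p=\infty$ by exchanging suprema. Hence
$$\|\mu\|\le C\,\Omega(f,h).\tag{6}$$

By (S3) and (S1),
$$|Q(t)-V_mQ(t)|_X+m^{-r}|D^r_{ij}V_mQ(t)|_X\le C\sigma(Q(t),1/m)\le C(1+u_m)^r\mu(t).\tag{7}$$
Since $\sum b_m=1$, the first bound in (4) gives
$$|Q(t)-P(t)|_X\le\sum_m|b_m|\,|Q(t)-V_mQ(t)|_X\le C\mu(t).$$
By (6), $\|Q-P\|\le C\Omega(f,h)$, and hence $\|f-P\|\le C\Omega(f,h)$.

*Derivatives.* We may assume $N\ge2$, so that $h\le1/N$. Since $D_{ij}V_1=0$, (7) and the second bound in (4) give
$$h^rt^{-r/2}|D_{ij}^rP(t)|_X\le\sum_{m\ge2}|b_m|\,u_m^{-r}m^{-r}|D^r_{ij}V_mQ(t)|_X\le C\mu(t).$$
By (6), this bounds the angular part of $h^r[P]$. For the radial part, apply (I3) to $P-Q$ along each ray:
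$$h^r\|\varphi^r\partial_t^rP\|\le h^r\|\varphi^r\partial_t^rQ\|+C\|P-Q\|\le C\,\Omega(f,h).\qquad∎$$

## 5. Proof of (ii)

For $r=1,2$ the next inequality is due to Xu [X2, Theorem 2.1], who proved it for all doubling weights by kernel estimates. For our weight, Taylor expansion at the apex suffices.

**Lemma 4.** Assume (2). Then $[P]\le Cn^r\|P\|$ for every polynomial $P$ in $(x,t)$ of degree at most $n$, where $n\ge1$.

*Proof.* The radial part is (I3) along rays. For the angular part, write
$$P(t)=\sum_{k=0}^nt^kY_k,$$
where $Y_k$ is a spherical polynomial of degree at most $k$. Put $\beta=(d-1)/p$ and $H=\max_{0\le t\le1/2}|P(t)|_X$.

The Markov brothers' inequality extends to $X$-valued polynomials by applying linear functionals. On $[0,\frac12]$ it gives
$$|\partial_t^kP(t)|_X\le\frac{4^kn^{2k}}{(2k-1)!!}\,H\qquad(k\ge1).$$
The case $k=1$ shows that $|P(t)|_X\ge H/2$ on a subinterval of $[0,\frac12]$ of length $1/(8n^2)$. That subinterval has $w$-measure at least $cn^{-2(d-1)}$, which gives the first bound below. Taking $t=0$ and using $(2k)!\ge(2k/e)^{2k}$ gives the second:
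$$H\le Cn^{2\beta}\|P\|,\qquad|Y_k|_X\le\frac{8^kn^{2k}}{(2k)!}H\le\Big(\frac{4n}k\Big)^{2k}H.\tag{8}$$

Fix $t\in(0,1]$ and let $\lambda=8n\sqrt t$. The spherical polynomial $P(t)-\sum_{k>\lambda}t^kY_k$ has degree at most $\lambda$. Applying (S4) to it, and to each $Y_k$ with $k>\lambda$, gives
$$t^{-r/2}|D^r_{ij}P(t)|_X\le(8n)^r|P(t)|_X+2\sum_{k>\lambda}k^rt^{k-r/2}|Y_k|_X.\tag{9}$$

The condition $k>\lambda$ means $t<s_k:=(k/(8n))^2$. By (2), uniformly in $1\le k\le n$,
$$\|t^{k-r/2}\|_{[0,s_k]}\le Cs_k^{\,k-r/2+\beta}.$$
Indeed, for $p<\infty$ we have $(k-\frac r2)p+d-1\ge(1-\frac r2)p+d-1>0$, and for $p=\infty$ we have $k\ge r/2$.

Take norms in (9). Since $k^rs_k^{-r/2}=(8n)^r$ and $s_k^k(4n/k)^{2k}=4^{-k}$, the bounds (8) yield
$$\|t^{-r/2}D^r_{ij}P\|\le Cn^r\|P\|\Big(1+\sum_{k\ge1}k^{2\beta}4^{-k}\Big)\le Cn^r\|P\|.\qquad∎$$

Now let $2^l\le n<2^{l+1}$, and let $P_k$ be a best approximation to $f$ of degree at most $2^k-1$. We have $[P_0]=0$. Apply Lemma 1(a), and then Lemma 4 to each $P_k-P_{k-1}$:
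$$\Omega(f,1/n)\le C\big(\|f-P_l\|+n^{-r}[P_l]\big)\le Cn^{-r}\sum_{k=0}^l2^{kr}E_{2^k-1}(f)\le Cn^{-r}\sum_{k=0}^n(k+1)^{r-1}E_k(f).$$

For sharpness take $f=x_1$, for which the right side is $O(n^{-r})$. Since $|\Delta^r_{12,s}\xi_1|_X=|2\sin(s/2)|^r|\xi_1|_X$,
$$n^r\omega(f,1/n)\ge c\,\|t^{1-r/2}\|_{[n^{-2},1]}.$$
This tends to infinity when (2) fails. The theorem is proved. ∎

## 6. Complements

### The solid cone

Ge and Xu also treat $\mathbb V^{d+1}=\{|x|\le t\le1\}$ with weight $(t^2-|x|^2)^{-1/2}(1-t)^\gamma$. As in [GX], lift $f$ to $\mathbb V_0^{d+2}$ by $\tilde f(x,x_{d+1},t)=f(x,t)$. This preserves norms up to a constant.

Up to constant factors, their modulus of $f$ is $\omega(\tilde f,h)$ with $a=r^2h^2$. Our proof covers this choice, since it used only $r^2h^2\le a\le Ch^2$. Their $K$-functional, with $\partial_t$ taken along rays, is equivalent to
$$\inf_{g\in C^r(\mathbb V^{d+1})}\big\{\|\tilde f-\tilde g\|+h^r[\tilde g]\big\},$$
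because $D_{i,d+1}$ acts as $\pm\sqrt{t^2-|x|^2}\,\partial_i$ on each half of $\mathbb V_0^{d+2}$. By Lemma 1(a), this infimum is at least $c\,\Omega(\tilde f,h)$.

Averaging a polynomial $P$ with its reflection in $x_{d+1}$ increases neither $\|\tilde f-P\|$ nor $[P]$. Substituting $x_{d+1}^2=t^2-|x|^2$ shows that the average is the lift of a polynomial of no larger degree. Hence $f$ and $\tilde f$ have the same errors of best approximation up to a constant, and Proposition 3 bounds the infimum by $C\Omega(\tilde f,h)$.

So the whole theorem holds on the solid cone, with modulus $\Omega(\tilde f,h)$ and with $d+1$ in place of $d$ in (2).

### What remains true without endpoint terms

If $a\le1/9$, then
$$\Omega(f,h)\le C\sum_{k\ge0}\omega(f,2^{-k}h).\tag{10}$$

To prove this, let $B_k=[4^{-k}a,\,8\cdot4^{-k}a]\subset J(2^{-k}h)$. On $B_k$ the functions $w$ and $\varphi$ vary by bounded factors, and $\eta:=2^{-k}h\min_{B_k}\varphi\asymp|B_k|$. Whitney's theorem in averaged form [PP, Theorem 7.1 and Lemma 7.2] gives, on each ray,
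$$e(g,B_k)^p\le\frac C\eta\int_0^\eta\|\Delta_s^rg\|_{B_k}^p\,ds,$$
with the usual change for $p=\infty$. Substituting $s=\theta\varphi(t)$ and integrating over $\xi$ gives $e(f,B_k)\le C\omega(f,2^{-k}h)$.

Let $q_k$ attain $e(g,B_k)$. By scaling, the norm of $q_{k+1}-q_k$ on $[0,2\cdot4^{-k}a]$ is at most $C$ times its norm on $B_k\cap B_{k+1}$. Writing $g-q_0=(g-q_l)+\sum_{k<l}(q_{k+1}-q_k)$ on $B_l$, we obtain $e(g,I_0)\le C\sum_ke(g,B_k)$. The interval $I_1$ is treated in the same way, and (10) follows.

Consequently the printed modulus still characterizes power rates. Under (2), for $0<\alpha<r$, we have $E_n(f)=O(n^{-\alpha})$ if and only if $\omega(f,h)=O(h^\alpha)$.
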